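\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\ord}{\mathbf{Ord}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\con}{\subseteq}

\begin{document}

\title[Iterating $C^*$ without forcing]{Iterating the cofinality-$\omega$ constructible model without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ya'ar's theorem that a strictly decreasing
$\omega$-sequence of iterated $C^*$s is equiconsistent with a measurable
cardinal. We first prove a bounding lemma for iterated ultrapowers. We then
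use it to compute all the finite iterates of $C^*$ in $L[U]$ at once, with no
use of Prikry forcing, and show directly that their intersection satisfies
$\mathrm{ZF}+\neg\mathrm{AC}$.
\end{abstract}

\maketitle

\section{Introduction}

Kennedy, Magidor and V\"a\"an\"anen \cite{KMV} obtained the inner model $C^*$
by allowing the quantifier ``has cofinality $\omega$'' in G\"odel's
construction of $L$. An ordinal of countable cofinality can have uncountable
cofinality in $C^*$, so repeating the construction inside $C^*$ may give a
smaller model. This leads to the sequence
\[
C^{*0}=V,\qquad C^{*(n+1)}=(C^*)^{C^{*n}},\qquad
C^{*\omega}=\bigcap_{n<\omega}C^{*n}.
\]
The corresponding sequence for $\mathrm{HOD}$ can be made to decrease through
infinitely many steps by forcing alone (McAloon \cite{McAloon}; see also
Zadro\.zny \cite{Zadrozny}). The main theorem of Ya'ar \cite{Yaar} is that for
$C^*$ this takes exactly a measurable cardinal: the sequence stops at a finite
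stage if no inner model has a measurable cardinal, while in $L[U]$ its terms
can be computed explicitly and strictly decrease. We reprove this theorem,
including the computation and the description of $C^{*\omega}$. The separate
results of \cite{Yaar} obtained by Namba forcing over $L$ are not discussed.

The computation in \cite{Yaar} starts from \cite[theorem 5.16]{KMV}, which
gives $C^{*1}$. Mathias's criterion shows that this model is a Prikry extension
of an iterate of $L[U]$. The proof of \cite[theorem 5.16]{KMV} is then repeated
for Prikry extensions, which requires an additional transfinite induction to
follow the ordinals whose cofinality is the measurable cardinal. Finally,
$C^{*\omega}$ is handled by the theorem of Bukovsk\'y \cite{Bukovsky} and
Dehornoy \cite{Dehornoy} on intersections of iterated ultrapowers.

We replace these steps by one observation. Let $M_\alpha$ be the iterates of
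$V=L[U]$, and suppose that
\[
M_\theta\con N\con\bigcap_{\alpha<\theta}M_\alpha .
\]
Countable cofinality passes up to $N$ from $M_\theta$, and uncountable
cofinality passes down to $N$ from the earlier models. Together these decide
which regular cardinals of $M_{\theta+\omega^2}$ have cofinality $\omega$ in
$N$, with at most one exception, and one exception does not affect $(C^*)^N$.
So we never need to know that $N$ is a generic extension of anything, and
\cite[theorem 5.16]{KMV} becomes the case $\theta=0$.

The method of recognizing critical points by their cofinalities, and recovering
a measure from them, is due to \cite{KMV} and is developed further in
\cite{Yaar2}. The use of inclusions between iterates in place of forcing
arguments goes back to Bukovsk\'y and Dehornoy, and is the theme of Hayut's
\cite{Hayut}. In section \ref{sec:cof} we list the classical facts we use and
prove the bounding lemma. In section \ref{sec:iter} we prove the theorem. The
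only result about $C^*$ that we assume is its description \eqref{eq:LS} below.

\section{Cofinalities in iterated ultrapowers}\label{sec:cof}

Inner models are transitive, contain the ordinals and satisfy $\zfc$. For an
inner model $N$ let $S^N=\{\alpha\mid\cf^N(\alpha)=\omega\}$. By \cite{KMV},
\begin{equation}\label{eq:LS}
(C^*)^N=L[S^N],
\end{equation}
the least inner model containing $S^N\cap\alpha$ for every $\alpha$. If
$M\con N$ are inner models, then $\alpha$ and $\cf^M(\alpha)$ have the same
cofinality in $N$, so
\begin{equation}\label{eq:cf}
\alpha\in S^N\iff\cf^M(\alpha)\in S^N.
\end{equation}

Let $(M,U)$ be either $V$ with a normal measure on $\kappa$, or a Dodd--Jensen
mouse with its measure on $\kappa$. Write $(M_\alpha,U_\alpha)$ for the
iterates (the mouse iterates in the second case), where $U_\alpha\con
M_\alpha$. Write $j_\alpha\colon M\to M_\alpha$ for the iteration maps and let
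$\kappa_\alpha=j_\alpha(\kappa)$.

\begin{fact}[{Kunen \cite{Kunen}, cf.\ \cite[\S19]{Kanamori}; for mice, \cite{DJ,Dodd}}]\label{fact:it}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $j_\alpha$ is the identity on $\kappa$, and the sequence of the
$\kappa_\alpha$ is strictly increasing and continuous. For $\alpha\le\beta$,
the models $M_\alpha$ and $M_\beta$ have the same subsets of $\kappa_\alpha$,
and $\kappa_\alpha$ is regular in both.
\item Every ordinal below $\kappa_\beta$ is $j_\beta(f)(a)$ for some
$f\colon[\kappa]^{<\omega}\to\kappa$ in $M$ and some finite
$a\con\{\kappa_\alpha\mid\alpha<\beta\}$. If $M=V$, every ordinal has this form
for some $f\colon[\kappa]^{<\omega}\to\ord$.
\item Let $\beta$ be a limit ordinal, $A$ a cofinal subset of
$\{\kappa_\alpha\mid\alpha<\beta\}$, and $F_A$ the filter on $\kappa_\beta$
generated by the tails of $A$. Then $U_\beta=F_A\cap M_\beta$.
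\item If $M=V$, the iteration from stage $\alpha$ onwards is definable in
$M_\alpha$ from $U_\alpha$. In particular $M_\beta\con M_\alpha$ for
$\alpha\le\beta$.
\end{enumerate}
\end{fact}

Let $K$ be the Dodd--Jensen core model.

\begin{fact}[Dodd and Jensen \cite{DJ,DJcov,Dodd}]\label{fact:K}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ is an inner model of $\mathrm{GCH}$, and $K^N=K$ for every inner
model $N\supseteq K$.
\item If $V=L[U]$, then $K=\bigcap_{\alpha\in\ord}M_\alpha$. Thus $K$ and
$M_\alpha$ have the same subsets of $\kappa_\alpha$.
\item If no inner model has a measurable cardinal, every set $X$ of ordinals is
contained in some $Y\in K$ with $|Y|\le|X|+\aleph_1$.
\item If $W$ is an inner model and $K^W\ne K$, then there is a mouse, namely a
least mouse missing from $W$, whose iterates satisfy
$\power(\kappa_\alpha)\cap M_\alpha=\power(\kappa_\alpha)\cap K^W$ and
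$U_\alpha\notin W$ for every $\alpha$.
\end{enumerate}
\end{fact}

The two parts of our lemma correspond to the cofinality computations in the
proofs of theorems 5.16 and 5.5 of \cite{KMV}. Both follow from the same
standard bound on representing functions.

\begin{lem}\label{lem:bound}
Let $\theta>0$ and let $\delta>\kappa$ be regular in $M_\theta$. Assume that
$\delta\ne\kappa_\beta$ for every limit $\beta\le\theta$.
\begin{enumerate}
\item If $M=V$, then $\cf(\delta)>\omega$.
\item If $\delta<\kappa_\theta$ and $M$ has the same subsets of $\kappa$ as an
inner model $N$ of $\mathrm{GCH}$, then $\cf(\delta)=\cf((\kappa^+)^N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta\le\theta$ be least with $\delta\le\kappa_\beta$, or let
$\beta=\theta$ if there is no such ordinal. By fact \ref{fact:it}(a), $\delta$
is regular in $M_\beta$. Put $\nu=\sup_{\alpha<\beta}(\kappa_\alpha+1)$. Then
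$\kappa<\nu<\delta$, since $\nu=\delta$ would make $\beta$ a limit and
$\delta=\kappa_\beta$. For a set $H\con M$ of functions on
$[\kappa]^{<\omega}$ let
\[
b(H)=\sup\bigl(\delta\cap\{j_\beta(f)(a)\mid f\in H,\ a\in[\nu]^{<\omega}\}\bigr).
\]
If $H$ is enumerated by a sequence $\vec f=\langle f_\xi\mid\xi<\kappa\rangle\in
M$, then $b(H)<\delta$. Indeed, $j_\beta(f_\xi)=j_\beta(\vec f)(\xi)$, so the
map $(\xi,a)\mapsto j_\beta(f_\xi)(a)$ belongs to $M_\beta$, where its domain
$\kappa\times[\nu]^{<\omega}$ has size less than $\delta$.

1. By fact \ref{fact:it}(b), any countable subset of $\delta$ is bounded by
$b(H)$ for some countable $H$. Since $M=V$, we have $b(H)<\delta$.

2. Let $\tau=(\kappa^+)^N$, and in $N$ list all functions
$[\kappa]^{<\omega}\to\kappa$ as $\langle g_\xi\mid\xi<\tau\rangle$. Each proper
initial segment can be re-enumerated by a $\kappa$-sequence in $N$. That
sequence is coded by a subset of $\kappa$, so it lies in $M$. Hence
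$\zeta\mapsto b(\{g_\xi\mid\xi\le\zeta\})$ is a non-decreasing map from $\tau$
to $\delta$. It is cofinal by fact \ref{fact:it}(b), as $\delta\le\kappa_\beta$.
\end{proof}

The next proposition is \cite[theorem 5.5]{KMV}, which \cite{Yaar} quotes. We
include the argument of \cite{KMV}, since it now takes only a few lines. Mice,
fact \ref{fact:K}(d) and lemma \ref{lem:bound}(2) are used nowhere else.

\begin{prop}\label{prop:K}
If $N\supseteq K$ is an inner model, then the core model of $(C^*)^N$ is $K$.
\end{prop}

\begin{proof}
Since $K^N=K$, we may work in $N$ and assume $N=V$. Let $W=C^*$, suppose that
$K^W\ne K$, and iterate the mouse of fact \ref{fact:K}(d). Let
$\tau=(\kappa^+)^{K^W}$. Put $\rho=\omega_1$ if $\cf(\tau)=\omega$ and
$\rho=\omega$ otherwise, and let $\theta=\rho\cdot\omega$. The set
\[
A=\{\delta\in(\kappa,\kappa_\theta)\mid\delta\text{ is regular in }K^W
\text{ and }(\delta\in S^V\leftrightarrow\tau\notin S^V)\}
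\]
belongs to $W$. Below $\kappa_\theta$ the models $K^W$ and $M_\theta$ have the
same regular cardinals. So $A\con\{\kappa_\alpha\mid\alpha<\theta\}$ by lemma
\ref{lem:bound}(2), and $A$ contains each $\kappa_{\rho\cdot n}$ with
$0<n<\omega$, since these have cofinality $\rho$. By fact \ref{fact:it}(c),
$U_\theta=F_A\cap K^W\in W$, a contradiction.
\end{proof}

\section{Iterating $C^*$}\label{sec:iter}

We begin with the lower bound, where the argument is essentially Ya'ar's.

\begin{thm}[Ya'ar]\label{thm:lower}
If no inner model has a measurable cardinal, then
$\langle C^{*n}\mid n<\omega\rangle$ is eventually constant.
\end{thm}

\begin{proof}
Let $N\supseteq K$ be an inner model. Fact \ref{fact:K}(c), applied in $N$,
gives
\begin{equation}\label{eq:cover}
\cf^K(\alpha)<\omega_2^N\quad\text{for all }\alpha\in S^N.
\end{equation}
By proposition \ref{prop:K} this applies to every $C^{*n}$.\footnote{By
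\eqref{eq:cf} and \eqref{eq:cover}, $S^N=\{\alpha\mid\cf^K(\alpha)\in
S^N\cap\omega_2^N\}$. So the recursion can be carried out on the sets
$S^N\cap\omega_2^N$, and $C^{*n}$ is definable uniformly in $n$.} The ordinals
$\omega_1^{C^{*n}}$ and $\omega_2^{C^{*n}}$ do not increase with $n$, so for
some $n$ the models $N=C^{*n}$ and $N'=C^{*(n+1)}$ have the same $\omega_1$ and
$\omega_2$. If $\alpha\in S^N$, then $\cf^{N'}(\alpha)$ is $\omega$ or
$\omega_1^N$ by \eqref{eq:cover}, and \eqref{eq:cf} excludes the second value.
Hence $S^N=S^{N'}$, and so $C^{*(n+1)}=C^{*(n+2)}$.
\end{proof}

If some inner model has a measurable cardinal, then there is one of the form
$L[U]$. For the rest of this section assume $V=L[U]$, where $U$ is a normal
measure on $\kappa$, and let $M_\alpha=L[U_\alpha]$ be the iterates of $V$.

\begin{thm}[Ya'ar]\label{thm:upper}
For $1\le m<\omega$ let
$E_m=\{\kappa_{\omega^2\cdot(m-1)+\omega\cdot n}\mid n<\omega\}$. Then
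\[
C^{*m}=M_{\omega^2\cdot m}[E_m]=L[E_m],
\]
and $C^{*0}\supsetneq C^{*1}\supsetneq C^{*2}\supsetneq\cdots$.
\end{thm}

Every step of the computation, the first included, is an instance of the
following proposition.

\begin{prop}\label{prop:main}
Let $\theta$ be an ordinal and $N$ an inner model such that $M_\theta\con N$,
and $N\con M_\alpha$ for all $\alpha<\theta$. Put $\eta=\theta+\omega^2$ and
$E=\{\kappa_{\theta+\omega\cdot n}\mid n<\omega\}$. Then
\[
M_\eta\con(C^*)^N=L[E]\con\bigcap_{\alpha<\eta}M_\alpha .
\]
\end{prop}

\begin{proof}
By fact \ref{fact:it}(c), $M_\eta=L[U_\eta]=L[F_E]$, so $M_\eta$ is a definable
inner model of $L[E]$. If $\alpha<\eta$, then $E\cap\kappa_\alpha$ is finite,
and $E\smallsetminus\kappa_\alpha\in M_\alpha$ by fact \ref{fact:it}(d). Hence
$L[E]\con M_\alpha$. It remains to prove that $(C^*)^N=L[E]$.

Let $T$ be the set of $\delta>\omega$ which are regular in $M_\eta$ and have
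cofinality $\omega$ in $N$. We claim that
\begin{equation}\label{eq:T}
T\cup\{\kappa_\theta\}=E\cup\{\kappa_\eta\}.
\end{equation}
Any $\delta\in T$ has cofinality $\omega$ in $V$. As $V$ and $M_\eta$ have the
same subsets of $\kappa$, we get $\delta>\kappa$, and then lemma
\ref{lem:bound}(1) gives $\delta=\kappa_\beta$ for a limit $\beta\le\eta$. Here
$\beta\ge\theta$, since otherwise $\delta$ would be regular in
$M_\beta\supseteq N$. Conversely, if $\beta\in(\theta,\eta]$ is a limit, then
$\kappa_\beta$ is regular in $M_\eta$, and it has cofinality $\omega$ in
$M_\theta\con N$ by fact \ref{fact:it}(a) and (d). This proves \eqref{eq:T}.

So $T$ and $E$ differ by a finite set. By \eqref{eq:cf},
\[
S^N=\{\alpha\mid\cf^{M_\eta}(\alpha)\in T\cup\{\omega\}\}.
\]
This class is definable in $L[E]$, so $(C^*)^N\con L[E]$. On the other hand,
fact \ref{fact:K}(b) gives $K\con N$ and
\[
T\cap\kappa_\eta=\{\delta\in S^N\cap\kappa_\eta\mid\delta>\omega
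\text{ and }\delta\text{ is regular in }K\}.
\]
This set belongs to $(C^*)^N$ by proposition \ref{prop:K}, and therefore so
does $E$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:upper}]
The hypothesis of proposition \ref{prop:main} holds for $N=V$ and $\theta=0$,
and its conclusion includes the same hypothesis for $(C^*)^N$ and
$\theta+\omega^2$. So the definable sequence $V,L[E_1],L[E_2],\dots$ satisfies
the recursion for the $C^{*m}$, and for $m\ge1$
\begin{equation}\label{eq:between}
M_{\omega^2\cdot m}\con C^{*m}=L[E_m]\con
\bigcap_{\alpha<\omega^2\cdot m}M_\alpha .
\end{equation}
The first inclusion gives $L[E_m]=M_{\omega^2\cdot m}[E_m]$. Finally, let
$m\ge0$ and $\beta=\omega^2\cdot m+\omega$. Then $\kappa_\beta$ is singular in
$M_{\omega^2\cdot m}\con C^{*m}$ and regular in $M_\beta\supseteq C^{*(m+1)}$,
so $C^{*m}\ne C^{*(m+1)}$.
\end{proof}

Ya'ar deduces the following corollary from Dehornoy's general theorem on
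intersections of iterates \cite{Dehornoy}. The case of that theorem which is
needed can be checked directly.

\begin{cor}\label{cor:omega}
The class $C^{*\omega}$ equals $\bigcap_{\alpha<\omega^3}M_\alpha$ and is a
model of $\mathrm{ZF}+\neg\mathrm{AC}$.
\end{cor}

\begin{proof}
The equality follows from \eqref{eq:between}. By fact \ref{fact:it}(d),
$C^{*\omega}$ is definable in each $M_\alpha$ with $\alpha<\omega^3$, so
$C^{*\omega}\cap V_\xi\in C^{*\omega}$ for all $\xi$. Thus $C^{*\omega}$ is
almost universal. It is also transitive and closed under the G\"odel
operations, so it satisfies $\mathrm{ZF}$ \cite[theorem 13.9]{Jech}.

Let $P$ be the set of cofinal subsets of $\omega^3$ of order type $\omega$. For
$s\in P$ let $X_s$ consist of the subsets of $\kappa_{\omega^3}$ which differ
finitely from $\{\kappa_\beta\mid\beta\in s\}$. For $\alpha<\omega^3$ every
$s\cap\alpha$ is finite, so $M_\alpha$ computes $\langle X_s\mid s\in P\rangle$
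from $P$ and $\langle\kappa_\beta\mid\alpha\le\beta<\omega^3\rangle$. Hence this
family belongs to $C^{*\omega}$.

Suppose it has a choice function in $C^{*\omega}$, and let $Z\in C^{*\omega}$
be the union of the chosen sets. Then $|Z|\le2^{\aleph_0}$, so $Z$ has order
type less than $\kappa$. The set $\{\beta<\omega^3\mid\kappa_\beta\notin Z\}$
has finite intersection with every $s\in P$, so it is bounded by some
$\alpha<\omega^3$. But then $Z\cap\kappa_{\alpha+\omega}$ is cofinal in
$\kappa_{\alpha+\omega}$, which contradicts the regularity of
$\kappa_{\alpha+\omega}$ in $M_{\alpha+\omega}$.
\end{proof}

\section{Conclusion and open questions}

Theorems \ref{thm:lower} and \ref{thm:upper} and corollary \ref{cor:omega} show
that the following are equiconsistent over $\zfc$:
\begin{enumerate}
\item There is a measurable cardinal.
\item The sequence $\langle C^{*n}\mid n<\omega\rangle$ is strictly decreasing.
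\item This sequence is strictly decreasing and
$C^{*\omega}\vDash\mathrm{ZF}+\neg\mathrm{AC}$.
\end{enumerate}
In $L[U]$, both $\mathrm{ZF}$ and the failure of choice in $C^{*\omega}$ come
from the interleaving \eqref{eq:between} of the $C^{*m}$ with the iterates of
$V$. Our argument therefore leaves untouched the other possibilities raised in
\cite{Yaar}.

\begin{question}[Ya'ar]
Relative to large cardinals, can a strictly decreasing sequence
$\langle C^{*n}\mid n<\omega\rangle$ have an intersection which satisfies
$\zfc$? Can its intersection fail to satisfy $\mathrm{ZF}$?
\end{question}

\end{document}
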